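\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Bo}{{\mathcal{B}^\circ}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\UT}{\mathrm{UT}}
\newcommand{\w}{\mathbf{w}}

\title{Mock reflection groups and walks in graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blowing up a real reflection arrangement produces manifolds whose fundamental groups resemble pure braid groups, and a basic problem is to decide which of these groups are, like pure braid groups, residually torsion-free nilpotent. Mostovoy proved this for a subgroup of large finite index in the pure cactus group of type $A$. We solve the problem for every Coxeter group and every invariant building set. The group is residually torsion-free nilpotent if and only if it is bi-orderable, if and only if the building set is graphical; in the remaining cases we find its largest residually torsion-free nilpotent quotient. The positive cases include the pure cactus groups of all Coxeter groups and the fundamental groups of the real toric manifolds of all graph associahedra. The proof uses a family of triangular integer representations indexed by walks in a graph. We extend it to the maximal blow-up of any real hyperplane arrangement and the minimal blow-up of any simplicial arrangement.
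\end{abstract}

\maketitle

\section{Introduction}
Let $W$ be a finite reflection group acting on $\RR^n$. Blowing up a suitable $W$-invariant collection $\B$ of intersections of reflecting hyperplanes, called a building set, turns the arrangement in $\RR\PP^{n-1}$ into a hypersurface with normal crossings. The result is the real locus of a wonderful model of De Concini and Procesi \cite{DP}. Davis, Januszkiewicz, and Scott \cite{DJS1,DJS2} described its fundamental group $P_\B$ as the kernel of a map $C_\B \to W$, where $C_\B$ is a group generated by involutions, which they call a mock reflection group. Their construction also applies to infinite Coxeter groups. For the smallest building set, $C_\B$ is the cactus group of $W$ and $P_\B$ is the pure cactus group; in type $A_{n-1}$ the manifold is the moduli space $\overline{M}_{0,n+1}(\RR)$. For $W = (\ZZ/2)^n$, the manifolds are the real toric manifolds of nestohedra, a class that includes those of graph associahedra \cite{CD,CP,Postnikov}.

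A group is \emph{residually torsion-free nilpotent} if each element other than the identity survives in a torsion-free nilpotent quotient. For a finitely generated group, this says that it embeds in its Malcev completion. It implies that the group is \emph{bi-orderable}, i.e., has a total order invariant under left and right multiplication. Pure braid groups have this property \cite{FR}, and so do the pure Artin groups of all finite Coxeter groups \cite{Marin}. The analogy between $P_\B$ and pure braid groups, developed for type $A$ by Etingof, Henriques, Kamnitzer, and Rains \cite{EHKR}, thus raises the problem of deciding which of the groups $P_\B$ are residually torsion-free nilpotent.

In \cite{EHKR} it was conjectured that $\pi_1(\overline{M}_{0,n+1}(\RR))$ is residually nilpotent. Mostovoy \cite{Mostovoy} proved this by embedding the group in a right-angled Coxeter group, and he also showed that a certain subgroup with quotient $(\ZZ/2)^{2^n - n(n+1)/2 - 1}$ is residually torsion-free nilpotent. Yu \cite{Yu} extended the embedding to the pure cactus groups of other Coxeter groups and deduced linearity for finite $W$. The graded Lie algebra of the type $A$ group was determined by Khoroshkin and Willwacher \cite{KW}.

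An embedding in a right-angled Coxeter group is not enough to solve the problem, however. The fundamental group of the Klein bottle has such an embedding, is residually nilpotent, and is one of the groups $P_\B$, yet it is not bi-orderable. The answer has to depend on $\B$, and some further structure is needed to see how.

In this paper we solve the problem for all $W$ and $\B$. The codimension two members of $\B$ define a graph on the simple reflections, and the connected subsets of this graph give a building set $\Bo \subseteq \B$. We call $\B$ graphical if $\B = \Bo$. Blowing down gives a surjection $P_\B \to P_\Bo$, and we show that
\begin{equation}
\label{e intro}
\bigcap_{P_\B/K \text{ torsion-free nilpotent}} K \ = \ \ker (P_\B \to P_\Bo).
\end{equation}
It follows that $P_\B$ is residually torsion-free nilpotent exactly when $\B$ is graphical, and the same criterion governs bi-orderability. The smallest and largest building sets are always graphical.

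The nilpotent quotients come from walks. Given a walk in a graph and a connected set $T$ of vertices, let $H_T$ be the idempotent matrix that advances along the walk until the first exit from $T$. The involutions $2H_T - 1$ are upper triangular and satisfy the relations of a right-angled Coxeter group, and for graphical $\B$ the group $P_\B$ maps to the subgroup on which the diagonal signs cancel. The main work is to build, for each nontrivial element, a walk for which the corner entry of its matrix is a power of $2$.

Detecting a word by counting its scattered subwords is an old idea. It underlies the Magnus embedding of a free group and its extension to right-angled Artin groups \cite{DK}, as well as Mostovoy's argument. Order-preserving maps of a chain are used for the same purpose in semigroup theory \cite{Straubing}. The difference here is that the letters are not independent: $H_T$ absorbs $H_U$ whenever $U \subseteq T$. This is what makes the signs cancel on all of $P_\B$, and it is also the obstacle that the walk must be designed around.

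Section \ref{s groups} defines the groups $C_\B$ and $P_\B$ and the blow-down map. In Section \ref{s walks} we construct the representations attached to walks and show that they separate elements (Theorem \ref{t walks}). Our main results are in Section \ref{s main}: the graphical case (Theorem \ref{t graphical}) and the formula \eqref{e intro} (Theorem \ref{t general}). In Section \ref{s arrangements} we treat arrangements that have no reflection symmetry (Theorem \ref{t arrangements}).

\section{Mock reflection groups}
\label{s groups}
We begin with building sets of a Coxeter system and the groups attached to them. We then associate a graphical building set to an arbitrary one and construct the map between the corresponding groups.

\subsection{}
\label{ss coxeter}
Let $(W,S)$ be a Coxeter system with $S$ finite, and let $m_{st}$ be the order of $st$ for $s,t \in S$. A subset $I \subseteq S$ is \emph{spherical} if the parabolic subgroup $W_I$ is finite. In this case $w_I$ denotes the longest element of $W_I$, and for $J \subseteq I$ we put $J^I = w_I J w_I$, which is again a subset of $I$.

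Let $R$ be the set of reflections of $W$, and let
\[ R_I = \{ u s u^{-1} : u \in W_I,\ s \in I \}, \]
so that $R_I \cap S = I$. Let $N(w)$ be the set of $t \in R$ such that $tw$ is shorter than $w$. We will use the standard formulas (see, for instance, \cite{BB})
\begin{equation}
\label{e inversions}
N(uv) = N(u) + u N(v) u^{-1}, \qquad N(w_I) = R_I,
\end{equation}
where $+$ denotes symmetric difference.

We write $[n] = \{1,\dots,n\}$, and $\UT_n(\ZZ)$ for the group of upper triangular $n \times n$ integer matrices with ones on the diagonal. This group is torsion-free nilpotent. Reduction modulo powers of a prime $p$ shows that it is residually a finite $p$-group.

\subsection{}
\begin{definition}
\label{d building}
A \emph{building set} for $(W,S)$ is a collection $\B$ of nonempty spherical subsets of $S$ such that
\begin{itemize}
\item[(i)] $\B$ contains all singletons and all pairs $\{s,t\}$ with $3 \le m_{st} < \infty$,
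\item[(ii)] if $I,J \in \B$ intersect and $I \cup J$ is spherical, then $I \cup J \in \B$,
\item[(iii)] if $I \in \B$, $w \in W$, and $wIw^{-1} \subseteq S$, then $wIw^{-1} \in \B$.
\end{itemize}
Two members $I,J$ of $\B$ are \emph{separated} if they are disjoint and $I \cup J$ is spherical but not in $\B$.
\end{definition}

Suppose $I,J$ are separated, $s \in I$, and $t \in J$. Then $\{s,t\} \notin \B$, since otherwise two applications of (ii) would give $I \cup J \in \B$. Hence $m_{st} = 2$ by (i), and $W_I$ commutes with $W_J$.

\begin{definition}
The \emph{mock reflection group} $C_\B$ has generators $\gamma_I$, $I \in \B$, and relations
\begin{alignat}{2}
\gamma_I^2 &= 1, \label{e rel1} \\
\gamma_I \gamma_J &= \gamma_{J^I} \gamma_I && \qquad \text{if } J \subseteq I, \label{e rel2} \\
\gamma_I \gamma_J &= \gamma_J \gamma_I && \qquad \text{if $I$ and $J$ are separated}. \label{e rel3}
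\end{alignat}
The \emph{pure} group $P_\B$ is the kernel of the homomorphism $C_\B \to W$, $\gamma_I \mapsto w_I$.
\end{definition}

This presentation comes from \cite[Theorem 4.7.2]{DJS2}. When $W$ is finite and $S \in \B$, the group $P_\B$ is the fundamental group of the real projective wonderful model obtained by blowing up the fixed spaces of the conjugates of the $W_I$, $I \in \B$. Until Section \ref{s arrangements}, our proofs use only the presentation.

\begin{example}
\label{ex building}
The smallest building set consists of the nonempty spherical subsets that are connected in the Coxeter diagram; its groups are the \emph{cactus group} and \emph{pure cactus group} of $W$. The largest building set consists of all nonempty spherical subsets. If $W = (\ZZ/2)^n$, then (iii) is vacuous and we recover building sets in the sense of \cite{Postnikov}. In this case, for $S \in \B$, the model is the real toric manifold of the nestohedron of $\B$.
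\end{example}

\subsection{}
\label{ss blowdown}
Fix a building set $\B$ and regard its two-element members as the edges of a graph on $S$. From now on, the words \emph{connected} and \emph{component}, applied to subsets of $S$, refer to this graph.

\begin{definition}
Let $\Bo$ be the collection of nonempty connected spherical subsets of $S$. We say that $\B$ is \emph{graphical} if $\B = \Bo$.
\end{definition}

Adding one edge at a time and using (ii) shows that $\Bo \subseteq \B$. The collection $\Bo$ is a building set with the same graph as $\B$, so it is graphical. Two of its members are separated in $\Bo$ exactly when they are the two components of a spherical set. The smallest and largest building sets are graphical, and for $W = (\ZZ/2)^n$ the graphical building sets containing $S$ are those of graph associahedra.

Let $I$ be spherical with components $I_1,\dots,I_k$. By (i), the subgroups $W_{I_j}$ commute with each other. Therefore
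\begin{equation}
\label{e components}
w_I = w_{I_1} \cdots w_{I_k}, \qquad J^I = J^{I_j} \ \text{ for } J \subseteq I_j.
\end{equation}

\begin{proposition}
\label{p blowdown}
There is a surjective homomorphism $\pi : C_\B \to C_\Bo$ given by $\gamma_I \mapsto \gamma_{I_1} \cdots \gamma_{I_k}$, where $I_1,\dots,I_k$ are the components of $I$. It maps $P_\B$ onto $P_\Bo$, and $\ker \pi \subseteq P_\B$. It is injective if and only if $\B$ is graphical.
\end{proposition}
\begin{proof}
The $\gamma_{I_j}$ are commuting involutions of $C_\Bo$, so \eqref{e rel1} is respected. If $I,J$ are separated in $\B$, then no edge joins $I$ to $J$, so each component of $I$ is separated in $\Bo$ from each component of $J$. This takes care of \eqref{e rel3}. If $J \subseteq I$, then a component $L$ of $J$ lies in one $I_j$ and is separated in $\Bo$ from the others. By \eqref{e components}, conjugation by $\gamma_{I_1} \cdots \gamma_{I_k}$ takes $\gamma_L$ to $\gamma_{L^I}$. The sets $L^I$ are the components of $J^I$ by (iii), so \eqref{e rel2} is respected as well.

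The map $\pi$ is clearly onto, and it commutes with the maps to $W$ by \eqref{e components}. This gives the statements about $P_\B$. Finally, suppose $I \in \B$ has $k \ge 2$ components. Then
\begin{equation}
\label{e z}
z_I := \gamma_I \gamma_{I_1} \cdots \gamma_{I_k}
\end{equation}
lies in $\ker \pi$. The relations of $C_\B$ preserve the parity of the number of letters $\gamma_J$ with $|J| = |I|$, so $z_I \ne 1$.
\end{proof}

\section{Representations from walks}
\label{s walks}
In this section $G$ is any simple graph, possibly infinite. We attach to $G$ a right-angled Coxeter group, and to each walk in $G$ a triangular representation of this group. We then show that every reduced word is detected by some walk.

\subsection{}
Following \cite{CD}, a \emph{tube} is a finite nonempty set of vertices that induces a connected subgraph; we allow the whole vertex set. Two tubes are \emph{compatible} if one contains the other, or if they are disjoint and no edge joins them.

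\begin{definition}
The group $\Gamma_G$ has a generator $g_T$ for each tube $T$, and relations $g_T^2 = 1$ and $g_T g_U = g_U g_T$ for compatible $T,U$. The \emph{even subgroup} $\Gamma^0_G$ consists of the products $g_{T_1} \cdots g_{T_\ell}$ with $T_1 + \dots + T_\ell = \emptyset$, i.e., those for which every vertex lies in an even number of the $T_j$.
\end{definition}

A word $T_1 \cdots T_\ell$ in the alphabet of tubes is \emph{reduced} if between any two occurrences of the same tube $T$ there is a tube that is not compatible with $T$. A word of minimal length for an element of $\Gamma_G$ is reduced, and so is any contiguous subword of a reduced word.

\subsection{}
A \emph{walk} of length $N \ge 1$ is a sequence of vertices $\omega = (v_1,\dots,v_N)$ in which consecutive terms are equal or adjacent. We call the elements of $[N+1]$ \emph{positions}; the last position carries no vertex. For a tube $T$, define a map $h_T : [N+1] \to [N+1]$, written on the right, by
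\[ i\, h_T = \min \{ j \ge i : j = N+1 \text{ or } v_j \notin T \}. \]
We picture a token that slides along $\omega$ until it leaves $T$. The map $h_T$ is idempotent and order-preserving, and $i\,h_T \ge i$. Let $H_T$ be the matrix acting on row vectors in $\ZZ^{N+1}$ by $e_i H_T = e_{i h_T}$.

\begin{proposition}
\label{p rep}
The formula $\rho_\omega(g_T) = 2H_T - 1$ defines a representation of $\Gamma_G$, and $\rho_\omega(\Gamma_G^0) \subseteq \UT_{N+1}(\ZZ)$.
\end{proposition}
\begin{proof}
Since $H_T$ is idempotent, $2H_T - 1$ is an involution. If $U \subseteq T$, then $h_U h_T = h_T = h_T h_U$. Suppose that $T$ and $U$ are disjoint and not joined by an edge. A position that does not carry a vertex of $T \cup U$ is fixed by both maps. If $v_i \in T$, then $h_U$ fixes $i$. It also fixes $j = i\,h_T$, because either $j = N+1$ or $v_j$ is adjacent to a vertex of $T$. So both composites send $i$ to $j$. The case $v_i \in U$ is symmetric. Hence $H_T$ and $H_U$ commute for compatible $T,U$.

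The matrix $2H_T - 1$ is upper triangular. Its $i$-th diagonal entry is $-1$ if $i \le N$ and $v_i \in T$, and is $1$ otherwise. These signs cancel on $\Gamma^0_G$.
\end{proof}

\begin{example}
Let $G$ be a single edge with vertices $a,b$ and let $\omega = (a,b)$. The even element $g_{\{a\}}\, g_{\{b\}}\, g_{\{a,b\}}$ is sent to
\[
\begin{pmatrix} -1&2&0\\0&1&0\\0&0&1 \end{pmatrix}
\begin{pmatrix} 1&0&0\\0&-1&2\\0&0&1 \end{pmatrix}
\begin{pmatrix} -1&0&2\\0&-1&2\\0&0&1 \end{pmatrix}
=
\begin{pmatrix} 1&2&-2\\0&1&0\\0&0&1 \end{pmatrix}.
\]
\end{example}

\subsection{}
Let $\w = T_1 \cdots T_\ell$ be a word and $\omega$ a walk of length $N$. A subset $E \subseteq [\ell]$ \emph{traverses} $\omega$ if the maps $h_{T_j}$, $j \in E$, applied in order of increasing $j$, move the token from position $1$ to position $N+1$. Expanding the product of the $2H_{T_j} - 1$ gives
\begin{equation}
\label{e corner}
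\rho_\omega(g_{T_1} \cdots g_{T_\ell})_{1,N+1} = \sum_{E \text{ traverses } \omega} 2^{|E|} (-1)^{\ell - |E|}.
\end{equation}
A large tube can do the work of any smaller one, so there is usually a great deal of cancellation in this sum. The next proposition brings it under control.

\begin{proposition}
\label{p key}
Let $\w$ be a reduced word of length $\ell \ge 1$ whose tubes have at most $d$ vertices. Let $T$ be maximal under inclusion among the tubes of $\w$, and let $x \in T$. Then there are a walk $\omega$ of length at most $3d\ell^2$, beginning and ending at $x$, and a set $E_0 \subseteq [\ell]$ such that
\[ E \text{ traverses } \omega \iff E \supseteq E_0. \]
\end{proposition}
\begin{proof}
We use induction on $\ell$. Write
\[ \w = \w_0\, T\, \w_1\, T \cdots T\, \w_k, \qquad k \ge 1, \]
where $T$ does not occur in any $\w_i$.

Let $i \in [k-1]$. As $\w$ is reduced, $\w_i$ contains a tube $U$ that is not compatible with $T$. This tube has a vertex $x_i \notin T$ adjacent to a vertex $y_i \in T$. Indeed, if $U$ is disjoint from $T$ this is what incompatibility means, and otherwise it holds because $U$ is connected and not contained in $T$. The vertex $x_i$ lies in some tube that is maximal among the tubes of $\w_i$. So by induction there are a walk $\omega_i$, beginning and ending at $x_i$, and a set $E_i$ of places in $\w_i$, such that a set of places in $\w_i$ traverses $\omega_i$ if and only if it contains $E_i$. We regard $E_i$ as a subset of $[\ell]$.

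Call a walk a \emph{lap} if it stays in $T$ and visits every vertex of $T$. Any two vertices of $T$ are the ends of a lap of length at most $3d$: go around a spanning tree and then follow a path. Put $y_0 = y_k = x$. For $i \in [k]$, let $\beta_i$ be a walk from $y_{i-1}$ to $y_i$ that is a concatenation of $\ell$ such laps. Define
\[ \omega = \beta_1\, \omega_1\, \beta_2\, \omega_2 \cdots \omega_{k-1}\, \beta_k, \]
and let $E_0$ consist of $E_1,\dots,E_{k-1}$ together with the $k$ places where $T$ occurs. If $\ell_i$ is the length of $\w_i$, then $\omega$ has length at most $3dk\ell + \sum_i 3d\ell_i^2 \le 3d\ell^2$.

We record three properties of this walk.
\begin{itemize}
\item[(a)] By maximality, a tube $U \ne T$ of $\w$ misses a vertex of $T$. So $h_U$ cannot move the token from a position at or before the start of a lap to a position past its end. Consequently, fewer than $\ell$ such maps cannot move the token from a position at or before the start of $\beta_i$ to a position past its end.
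\item[(b)] The positions immediately before and after $\beta_i$, when they exist, do not carry vertices of $T$. So $h_T$ takes positions before $\beta_i$ to positions before $\beta_i$, and it takes every position in $\beta_i$ to the one immediately after $\beta_i$.
\item[(c)] Suppose $\omega_i$ occupies positions $a,\dots,b$. On positions $p \ge a$, the map $p \mapsto \min(p,b+1) - a + 1$ intertwines the maps $h_U$ for $\omega$ with those for $\omega_i$. So a set of places in $\w_i$ moves the token from $a$ to a position past $b$ if and only if it contains $E_i$.
\end{itemize}

Suppose that $E$ traverses $\omega$, and fix $i \in [k]$. Consider the moves made between the last moment when the token is at or before the start of $\beta_i$ and the first moment when it is past $\beta_i$. Fewer than $\ell$ letters of $\w$ differ from $T$, so by (a) one of these moves is made by a letter $T$. By (b), this letter acts while the token is in $\beta_i$, and it leaves the token immediately after $\beta_i$. Since the token never moves backward, the letters obtained for $i = 1,\dots,k$ are distinct and occur in this order. But $T$ occurs only $k$ times. Thus $E$ contains every occurrence of $T$, and the $i$-th occurrence acts while the token is in $\beta_i$. It follows that, for $i \in [k-1]$, the letters of $\w_i$ selected by $E$ move the token from the start of $\omega_i$ into $\beta_{i+1}$. By (c), $E \supseteq E_i$. Hence $E \supseteq E_0$.

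Conversely, suppose $E \supseteq E_0$. We claim that after the $i$-th occurrence of $T$ the token is past $\beta_i$. Recall that all the maps are order-preserving. For $i = 1$ the claim follows from (b). If it holds for some $i < k$, then by (c) the selected letters of $\w_i$ leave the token at or after the start of $\beta_{i+1}$, and by (b) the next $T$ leaves it past $\beta_{i+1}$. The case $i = k$ says that $E$ traverses $\omega$.
\end{proof}

\begin{theorem}
\label{t walks}
Let $T_1 \cdots T_\ell$ be a nonempty reduced word whose tubes have at most $d$ vertices. Then $\rho_\omega(g_{T_1} \cdots g_{T_\ell}) \ne 1$ for some walk $\omega$ of length at most $3d\ell^2$. In particular, $\Gamma_G^0$ is residually torsion-free nilpotent.
\end{theorem}
\begin{proof}
Take $\omega$ and $E_0$ from Proposition \ref{p key}. The off-diagonal entry \eqref{e corner} is then
\[ \sum_{E \supseteq E_0} 2^{|E|} (-1)^{\ell - |E|} = 2^{|E_0|} (2-1)^{\ell - |E_0|} = 2^{|E_0|} \ne 0. \]
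The last statement follows from Proposition \ref{p rep}.
\end{proof}

\section{Nilpotent quotients of the pure groups}
\label{s main}
We now return to Coxeter groups. For graphical $\B$, we embed $P_\B$ in the even subgroup of a graph whose vertices are the reflections, and apply Theorem \ref{t walks}. For general $\B$, we show that the kernel of the blow-down map dies in every torsion-free nilpotent quotient.

\subsection{}
Assume in this subsection and the next that $\B$ is graphical. Let $G$ be the graph on $R$ in which distinct reflections $t,t'$ are joined \emph{unless} $\{t,t'\}$ is conjugate in $W$ to a spherical pair $\{s,s'\} \subseteq S$ that is not in $\B$. The group $W$ acts on $G$ by conjugation. By Definition \ref{d building}(i), reflections that do not commute are adjacent. By Definition \ref{d building}(iii), for distinct $s,s' \in S$,
\begin{equation}
\label{e simple edges}
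s, s' \text{ are not adjacent in } G \iff \{s,s'\} \text{ is spherical and not in } \B.
\end{equation}

\begin{lemma}
\label{l tubes}
For $I \in \B$, the set $R_I$ is a tube of $G$. For $I,J \in \B$, the tubes $R_I,R_J$ are compatible if and only if $I \subseteq J$, $J \subseteq I$, or $I$ and $J$ are separated.
\end{lemma}
\begin{proof}
Since $\B$ is graphical, \eqref{e simple edges} shows that $I$ induces a connected subgraph of $G$. Let $K$ be the component containing $I$ of the subgraph induced by $R_I$. If $t \in K$ and $s \in I$, then either $sts = t$, or $sts$ does not commute with $s$ and so is adjacent to $s$. In both cases $sts \in K$. Thus $K$ is stable under conjugation by $W_I$, and $K = R_I$.

We have $R_I \subseteq R_J$ if and only if $I \subseteq J$. Suppose $I,J$ are separated. Let $t = usu^{-1}$ and $t' = vs'v^{-1}$, where $u \in W_I$, $s \in I$, $v \in W_J$, $s' \in J$. As $W_I$ and $W_J$ commute, $\{t,t'\}$ is the conjugate of $\{s,s'\}$ by $uv$, and $\{s,s'\}$ is spherical and not in $\B$. So $t,t'$ are distinct and not adjacent, and $R_I,R_J$ are compatible.

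Conversely, suppose $R_I$ and $R_J$ are disjoint and not joined by an edge. By \eqref{e simple edges}, each pair $\{s,s'\}$ with $s \in I$, $s' \in J$ is spherical and not in $\B$, and so has $m_{ss'} = 2$. Hence $I \cup J$ is spherical and disconnected. Because $\B$ is graphical, $I \cup J \notin \B$.
\end{proof}

Given a word $\gamma_{I_1} \cdots \gamma_{I_\ell}$, put $u_j = w_{I_1} \cdots w_{I_j}$ and define its \emph{tube word} $T_1 \cdots T_\ell$ by
\[ T_j = u_{j-1} R_{I_j} u_{j-1}^{-1} = u_j R_{I_j} u_j^{-1}. \]
The first two parts of the next proposition adapt the arguments given for cactus groups by Mostovoy \cite{Mostovoy} and Yu \cite{Yu}.

\begin{proposition}
\label{p embedding}
Let $\B$ be graphical.
\begin{itemize}
\item[(i)] There is a homomorphism $\varphi : C_\B \to \Gamma_G \rtimes W$ with $\varphi(\gamma_I) = g_{R_I} w_I$. It sends $\gamma_{I_1} \cdots \gamma_{I_\ell}$ to $g_{T_1} \cdots g_{T_\ell}\, u_\ell$.
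\item[(ii)] The tube word of a word of minimal length for an element of $C_\B$ is reduced.
\item[(iii)] $\varphi(P_\B) \subseteq \Gamma_G^0$.
\end{itemize}
\end{proposition}
\begin{proof}
The tube word of $\gamma_I \gamma_I$ is $R_I R_I$. The two sides of \eqref{e rel2} have tube words $R_I R_{J^I}$ and $R_{J^I} R_I$, and the two sides of \eqref{e rel3} have tube words $R_I R_J$ and $R_J R_I$. In each relation the two sides have the same image in $W$. Together with Lemma \ref{l tubes}, this proves (i). It also shows that applying \eqref{e rel2} or \eqref{e rel3} inside a word, in either direction, interchanges two neighboring letters of the tube word and leaves the others alone.

Suppose that $T_j$ and $T_{j+1}$ are compatible. Conjugating by $u_j^{-1}$ shows that $R_{I_j}$ and $R_{I_{j+1}}$ are compatible. If they are equal, then $I_j = I_{j+1}$ and the word can be shortened. If not, then by Lemma \ref{l tubes} the product $\gamma_{I_j} \gamma_{I_{j+1}}$ is one side of a relation \eqref{e rel2} or \eqref{e rel3}, so $T_j$ and $T_{j+1}$ can be interchanged without changing the element or the length of the word. When the tube word is not reduced, a sequence of such interchanges brings two equal tubes together. This proves (ii).

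By \eqref{e inversions}, $T_1 + \dots + T_\ell = N(u_\ell)$, which is empty when $u_\ell = 1$. This proves (iii).
\end{proof}

\subsection{}
Let $d$ be the largest number of reflections in a finite parabolic subgroup of $W$.

\begin{theorem}
\label{t graphical}
Let $\B$ be a graphical building set for a Coxeter system $(W,S)$. If $\gamma \in P_\B$ has length $\ell \ge 1$ in the generators of $C_\B$, then there is a homomorphism $P_\B \to \UT_{N+1}(\ZZ)$, with $N \le 3d\ell^2$, that does not kill $\gamma$. Hence $P_\B$ is residually torsion-free nilpotent, bi-orderable, and residually a finite $p$-group for every prime $p$.
\end{theorem}
\begin{proof}
By Proposition \ref{p embedding}, $\varphi(\gamma)$ is given by a reduced word of length $\ell$. Theorem \ref{t walks} supplies a walk $\omega$ of length $N \le 3d\ell^2$ with $\rho_\omega(\varphi(\gamma)) \ne 1$. By Propositions \ref{p rep} and \ref{p embedding}(iii), $\rho_\omega \circ \varphi$ maps $P_\B$ to $\UT_{N+1}(\ZZ)$. The residual properties follow from those of $\UT_{N+1}(\ZZ)$ noted in \S\ref{ss coxeter}. Torsion-free nilpotent groups are bi-orderable, and bi-orderability passes to direct products and subgroups \cite{BR}, so $P_\B$ is bi-orderable.
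\end{proof}

By Example \ref{ex building}, the theorem has the following special cases.

\begin{corollary}
The pure cactus group of every Coxeter system, finite or infinite, is residually torsion-free nilpotent. So is the fundamental group of the real toric manifold of every graph associahedron.
\end{corollary}

\subsection{}
We now drop the assumption that $\B$ is graphical. Say that a group has property $(*)$ if no element other than the identity is conjugate to its inverse. Bi-orderable groups have this property, since conjugation preserves the sign of an element and inversion reverses it. So do groups of odd order. The property passes to subgroups and direct products.

\begin{theorem}
\label{t general}
Let $\B$ be any building set, and let $\pi$ be the blow-down map of Proposition \ref{p blowdown}. For each of the following classes, $\ker \pi$ is the intersection of the kernels of all homomorphisms from $P_\B$ to groups in the class:
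\begin{itemize}
\item[(a)] torsion-free nilpotent groups,
\item[(b)] bi-orderable groups,
\item[(c)] finite $p$-groups, where $p$ is a fixed odd prime.
\end{itemize}
\end{theorem}
\begin{proof}
Each of the three intersections is contained in $\ker \pi$, by Theorem \ref{t graphical} applied to $\Bo$. Let $K$ be the intersection of the kernels of all homomorphisms from $P_\B$ to groups with property $(*)$. Each of the three intersections contains $K$, so it suffices to show that $\ker \pi \subseteq K$.

The subgroup $K$ is characteristic in $P_\B$, hence normal in $C_\B$, and $P_\B/K$ has property $(*)$. We claim that the following hold in $C_\B/K$ for every nonempty spherical set $I$, with components $I_1,\dots,I_k$:
\begin{gather}
\gamma_{I_1},\dots,\gamma_{I_k} \text{ commute with each other}, \label{e claim1} \\
\gamma_I = \gamma_{I_1} \cdots \gamma_{I_k} \quad \text{if } I \in \B. \label{e claim2}
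\end{gather}
We argue by induction on $|I|$. There is nothing to prove if $k = 1$. If $k \ge 3$, then \eqref{e claim1} follows from the inductive hypothesis for the sets $I_a \cup I_b$. If $k = 2$ and $I \notin \B$, then \eqref{e claim1} is a relation \eqref{e rel3}.

So assume $k \ge 2$ and $I \in \B$, and let $z = z_I \in P_\B$ be as in \eqref{e z}. By \eqref{e rel2} and \eqref{e components}, $\gamma_I$ commutes with each $\gamma_{I_j}$. If $k \ge 3$, then $z^2 = 1$ in $P_\B/K$ by \eqref{e claim1}. Property $(*)$ forces $z = 1$, which is \eqref{e claim2}.

Let $k = 2$. Two-element members of $\B$ are connected, so we may assume $|I_1| \ge 2$. Let $s \in I_1$. Then $\gamma_{\{s\}}$ commutes with $\gamma_{I_2}$, by \eqref{e claim1} for the smaller set $\{s\} \cup I_2$. It also commutes with $\gamma_I \gamma_{I_1}$, by \eqref{e rel2} and the fact that $w_I$ and $w_{I_1}$ induce the same involution of $I_1$. Thus $\gamma_{\{s\}}$ commutes with $z$. Write $w_{I_1} = s_1 \cdots s_r$ with all $s_j \in I_1$, and put
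\[ y = \gamma_{I_1} \gamma_{\{s_1\}} \cdots \gamma_{\{s_r\}} \in P_\B. \]
In $C_\B/K$ we get
\[ y z y^{-1} = \gamma_{I_1} z \gamma_{I_1} = \gamma_I \gamma_{I_2} \gamma_{I_1} = z^{-1}. \]
Again $(*)$ forces $z = 1$, which is \eqref{e claim2}. Squaring \eqref{e claim2} gives $(\gamma_{I_1} \gamma_{I_2})^2 = 1$, which is \eqref{e claim1}. The claim is proved.

By \eqref{e claim1}, the elements $\gamma_I$, $I \in \Bo$, of $C_\B/K$ satisfy all the relations of $C_\Bo$. By \eqref{e claim2}, the composite of $\pi$ with the resulting map $C_\Bo \to C_\B/K$ is the quotient map. Hence $\ker \pi \subseteq K$.
\end{proof}

Combining this with Theorem \ref{t graphical} and the last statement of Proposition \ref{p blowdown} gives the classification.

\begin{corollary}
\label{c classification}
For a building set $\B$ of any Coxeter system, the following are equivalent:
\begin{itemize}
\item[(i)] $\B$ is graphical,
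\item[(ii)] $P_\B$ is residually torsion-free nilpotent,
\item[(iii)] $P_\B$ is bi-orderable,
\item[(iv)] $P_\B$ is residually a finite $p$-group for some odd prime $p$.
\end{itemize}
In particular, the real toric manifold of a nestohedron has bi-orderable fundamental group if and only if its building set consists of the connected subsets of a graph.
\end{corollary}

\begin{example}
Let $W = (\ZZ/2)^3$, and let $\B$ consist of $S$, the singletons, and $j$ of the three pairs. The model is $\RR\PP^2$ blown up at $j$ points. For $j = 0$ and $j = 1$ it is the projective plane and the Klein bottle, and $P_\Bo$ is trivial and infinite cyclic, respectively. For $j = 2,3$ the building set is graphical. This agrees with the theorem of Rolfsen and Wiest \cite{RW} that the projective plane and the Klein bottle are the only closed surfaces whose fundamental groups are not bi-orderable.
\end{example}

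\section{Generalizations to hyperplane arrangements}
\label{s arrangements}
The graph of Section \ref{s main} has an analogue for any real arrangement, with hyperplanes in place of reflections. We use it to treat two families of wonderful models for which there is no Coxeter group to supply a presentation.

\subsection{}
Let $\A$ be a finite set of linear hyperplanes in $\RR^n$ whose intersection is $0$, and let $M$ be their complement. A \emph{flat} is an intersection of one or more members of $\A$. For a flat $X$, let $\A_X$ be the set of hyperplanes containing $X$, viewed as an arrangement in $\RR^n/X$. The flat is \emph{irreducible} if $\A_X$ is not a direct product of smaller arrangements. The \emph{maximal} building set consists of all flats, and the \emph{minimal} building set consists of the irreducible flats.

Let $\B$ be one of these two. The real wonderful model $Y_\B$ is the closure of the natural image of $M$ in $\RR^n \times \prod_{X \in \B} \PP(\RR^n/X)$. When $0 \in \B$, it is a line bundle over the compact projective model, so the two have the same fundamental group. Two members $X,X'$ of $\B$ are \emph{nested} if one contains the other or $X \cap X' \notin \B$; in the second case, $\A_{X \cap X'}$ is the direct product of $\A_X$ and $\A_{X'}$. A flat \emph{borders} a chamber $C$ if it is spanned by a face of the closed cone $\overline{C}$.

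We need the following description of $Y_\B$.

\begin{theorem}[\cite{DP,DJS1,Gaiffi}; see also \cite{MPP}]
\label{t model}
The space $Y_\B$ is a connected smooth manifold.
\begin{itemize}
\item[(a)] $Y_\B \setminus M$ is a union of smooth hypersurfaces $D_X$, $X \in \B$, with normal crossings. Two of them meet only if their flats are nested.
\item[(b)] Crossing $D_X$ at a point lying on no other $D_{X'}$ changes the sign of a linear form defining $H \in \A$ if and only if $H \in \A_X$.
\item[(c)] Cutting $Y_\B$ along all the $D_X$ gives one contractible manifold with corners $\widehat{C}$ for each chamber $C$, obtained from $\overline{C}$ by truncating the faces that span members of $\B$. Its facets are connected, and there is one facet, lying over $D_X$, for each $X \in \B$ that borders $C$. Two facets meet if their flats $X,X'$ are nested and $X \cap X'$ borders $C$.
\end{itemize}
\end{theorem}

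Recall that $\A$ is \emph{simplicial} if every chamber is a simplicial cone, and that every $\A_X$ is then simplicial as well. We will use the following fact from \cite{CM}. In an irreducible simplicial arrangement, join two walls of a chamber when their intersection lies in a third hyperplane of the arrangement. Then, for every chamber, the resulting graph on its walls is connected.

\subsection{}
For the rest of the paper, assume that either $\B$ is maximal, or $\A$ is simplicial and $\B$ is minimal. Let $G$ be the graph on $\A$ in which distinct $H,H'$ are joined if $H \cap H' \in \B$.

\begin{lemma}
\label{l arrangement tubes}
Let $X,X' \in \B$.
\begin{itemize}
\item[(i)] $\A_X$ is a tube of $G$.
\item[(ii)] If $X,X'$ are nested, then $\A_X,\A_{X'}$ are compatible.
\item[(iii)] If $X,X'$ border a chamber $C$ and $\A_X,\A_{X'}$ are compatible, then the corresponding facets of $\widehat{C}$ meet.
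\end{itemize}
\end{lemma}
\begin{proof}
If one of $X,X'$ contains the other, then (ii) is clear and (iii) follows from Theorem \ref{t model}(c). If $\B$ is maximal, then $G$ is complete, and both nestedness and compatibility mean that one flat contains the other. So we may assume that $\A$ is simplicial and $\B$ is minimal, and in (ii) and (iii) that $X,X'$ are incomparable. Two hyperplanes are now adjacent exactly when their intersection lies in a third.

The walls of any chamber of the irreducible arrangement $\A_X$ induce a connected subgraph of $G$. Neighboring chambers have a wall in common, and every hyperplane is a wall of some chamber. This proves (i).

Suppose $X,X'$ are nested, $H \in \A_X$, and $H' \in \A_{X'}$. Any hyperplane of $\A$ containing $H \cap H'$ belongs to $\A_{X \cap X'}$, the direct product of $\A_X$ and $\A_{X'}$. So $H \ne H'$, and there is no third such hyperplane. This proves (ii).

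For (iii), let $I$ and $J$ be the sets of walls of $C$ containing $X$ and $X'$, respectively. Since $C$ is simplicial, $X \cap X'$ borders $C$, and the chamber of $\A_{X \cap X'}$ containing $C$ has set of walls $I \cup J$. By compatibility, $I$ and $J$ are disjoint and not joined by an edge. Hence $X \cap X'$ is reducible and $X,X'$ are nested. Now apply Theorem \ref{t model}(c).
\end{proof}

\begin{theorem}
\label{t arrangements}
Let $\B$ be the maximal building set of any real arrangement, or the minimal building set of a simplicial arrangement. Then $\pi_1(Y_\B)$ embeds in $\Gamma_G^0$. In particular, it is residually torsion-free nilpotent and bi-orderable.
\end{theorem}
\begin{proof}
Choose a base point in $M$. A loop in general position crosses a sequence of hypersurfaces $D_{X_1},\dots,D_{X_\ell}$, and we assign to it the word $\A_{X_1} \cdots \A_{X_\ell}$. During a homotopy in general position, this word changes only by inserting or deleting two equal neighboring letters, or by interchanging two neighboring letters whose hypersurfaces meet. By Theorem \ref{t model}(a) and Lemma \ref{l arrangement tubes}(i),(ii), we obtain a homomorphism $\pi_1(Y_\B) \to \Gamma_G$. A loop ends in the chamber where it began, so by Theorem \ref{t model}(b) the image lies in $\Gamma_G^0$.

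Represent a nontrivial class by a loop with as few crossings as possible. There is at least one crossing, since chambers are contractible. The part of the loop between two consecutive crossings is a path in some $\widehat{C}$ joining two facets. If the two letters are equal, then both ends lie on the same facet. As the facet is connected and $\widehat{C}$ is contractible, the path can be pushed through the facet, which removes both crossings. If the letters are distinct and compatible, then the two facets meet by Lemma \ref{l arrangement tubes}(iii). In this case the path can be moved close to a corner where just these two facets meet, and then across that corner, which interchanges the two letters.

If the word of the loop were not reduced, then these moves would produce a homotopic loop with fewer crossings. So the word is reduced, and by Theorem \ref{t walks} it represents a nontrivial element of $\Gamma_G^0$. The last statement also follows from Theorem \ref{t walks}.
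\end{proof}

\end{document}
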